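\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}

\title{A Short Count of the Schur Rings over Cyclic $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Misseldine counted the Schur rings over a cyclic group of prime power order by
recursions involving the Catalan and Schr\"oder numbers. His proof starts from
the Leung--Man classification. We give a short proof, for odd primes and for
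$p=2$, which starts from the definition of a Schur ring and uses no
classification theorem. Two brief arguments with a faithful character supply
the necessary structure, and the count then reduces to a three-term recurrence.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. For $X\subseteq G$, write
$\overline X=\sum_{g\in X}g\in\Q[G]$. A subalgebra $S$ of $\Q[G]$ is a
\emph{Schur ring} over $G$ if it is spanned by the sums $\overline C$, where
$C$ runs through a partition of $G$ such that
\begin{enumerate}
\item $\{1\}$ is a part,
\item $C^{-1}$ is a part whenever $C$ is.
\end{enumerate}
The parts are the \emph{classes} of $S$. The structure constants are integers,
so every coefficient field of characteristic zero gives the same partitions.
These rings go back to the work of Schur and Wielandt on permutation groups;
see \cite{Wielandt}.

Fix a prime $p$, and let $\Omega(n)$ be the number of Schur rings over the
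cyclic group of order $p^n$. These rings were described by P\"oschel
\cite{Poschel} for odd $p$ and by Golfand, Najmark and P\"oschel \cite{GNP}
for $p=2$. Leung and Man \cite{LeungII, LeungI} later treated all finite cyclic
groups. The wreath-indecomposable rings were counted by Liskovets and
P\"oschel \cite{Liskovets} for odd $p$, and by Kov\'acs \cite{Kovacs} for
$p=2$ by means of lattice paths. Misseldine \cite{Counting} determined
$\Omega(n)$ for all $p$ and $n$. He uses the Leung--Man theorem to sort Schur
rings by their images in the lattice of subfields of a cyclotomic field, and
then identifies the coefficients of the resulting recursions with entries of
the Catalan and super-Catalan triangles. His survey \cite{Survey} also rests on
the Leung--Man theorem. One can alternatively recover $\Omega(n)$ from
\cite{Liskovets, Kovacs} by wreath factorization, but this imports those
enumerations and the structure theory behind them.

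In this paper we prove both of Misseldine's formulas, Theorems \ref{thm:odd}
and \ref{thm:even}, from scratch. We assume only the Galois theory of
cyclotomic fields, the structure of $(\Z/p^n\Z)^*$, and the generating function
of the Catalan numbers. There are two simplifications. First, the
classification is replaced by the direct proofs of Propositions
\ref{prop:with} and \ref{prop:without}. Second, we count all the rings which
\emph{extend} a given ring on a subgroup, instead of those with a given image.
These counts satisfy a three-term recurrence, which is solved in two lines and
yields the Catalan and Schr\"oder numbers together.

Several ingredients are borrowed. The use of the map $\omega$ below, and of the
quotient by the subgroup of order $p$, follows \cite{Counting}, and our
recurrence is a cumulative form of the recursions there. Lemma \ref{lem:stab}
is due to Wielandt, and Lemma \ref{lem:wedge} is the wedge product of Leung and
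Man. The statements of Propositions \ref{prop:with} and \ref{prop:without} are
known consequences of the classifications above. Our proof of the latter
combines Schur's device of taking $p$th powers modulo $p$ with a comparison of
two characters, as in Burnside's method; see Knapp \cite{Knapp} and Wildon
\cite{Wildon}.

\section{Orbit Rings and Cyclotomic Fields}

Let $1=G_0<G_1<G_2<\cdots$ be nested cyclic groups with $|G_k|=p^k$, and put
$P=G_1$. A set is \emph{periodic} if it is a union of cosets of $P$. An element
of a group algebra is \emph{periodic} if its coefficients are constant on each
coset of $P$.

Let $G=G_n$ with $n\ge1$, let $\zeta$ be a primitive $p^n$th root of unity, and
let $\K=\Q(\zeta)$. Let $\omega:\Q[G]\to\K$ be the algebra map sending a fixed
generator of $G$ to $\zeta$. The minimal polynomial of $\zeta$ takes the value
$\overline P$ at this generator, so
\begin{equation}\label{eq:kernel}
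\ker\omega=\overline P\,\Q[G]=\{\text{periodic elements}\}.
\end{equation}

The group $U_n=(\Z/p^n\Z)^*$ acts on $G$ by power maps and on $\K$ as its
Galois group, and $\omega$ respects these actions. For $A\le U_n$, the fixed
algebra $\Q[G]^A$ is a Schur ring, the \emph{orbit ring} of $A$, whose classes
are the $A$-orbits. Averaging over $A$ shows that
\begin{equation}\label{eq:galois}
\omega(\Q[G]^A)=\K^A.
\end{equation}

\begin{Def}
For $k\ge1$, the \emph{standard rings} over $G_k$ are the following orbit
rings.
\begin{enumerate}[(a)]
\item For each $d\mid p-1$, the ring $R_k^d$ of the subgroup of order $d$ in
$U_k$.
\item For $p=2$, also the ring $R_k^+$ of $\{1,-1\}$ and, when $k\ge3$, the
ring $R_k^-$ of $\{1,\,2^{k-1}-1\}$.
\end{enumerate}
These are distinct, except that $R_1^+=R_1^1$.
\end{Def}

For a standard ring $R$ over $G_k$, let $R\dn$ be the orbit ring of the same
group acting on $G_{k-1}$. The classes of $R\dn$ are the $R$-classes inside
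$G_{k-1}$. They are also the images of the $R$-classes under $g\mapsto g^p$. We
have $R\dn=\Q$ for $k=1$, and otherwise
\begin{equation}\label{eq:down}
(R_k^d)\dn=R_{k-1}^d,\qquad (R_k^\pm)\dn=R_{k-1}^+.
\end{equation}

\begin{Lem}\label{lem:orbits}\mbox{}
\begin{enumerate}[(a)]
\item The only periodic class that a standard ring can have is the set of
elements of order $4$, in $R_k^\pm$.
\item Let $A\le U_n$. For some $k$ with $1\le k\le n$, the $A$-orbits outside
$G_k$ are periodic, and those inside $G_k$ are the classes of a standard ring
other than $R_2^+$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The classes of $R_k^d$ have fewer than $p$ elements. For $p=2$, the set
$\{g,g^{-1}\}$ is a coset of $P$ exactly when $g$ has order $4$. The remaining
classes are the sets $\{g,g^{2^{k-1}-1}\}$ with $g$ of order $2^k\ge8$. Here
the quotient of the two members has order $2^{k-1}>2$.

(b) Take the least $k\ge1$ such that $A$ contains all units congruent to $1$
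modulo $p^k$. If $g$ has order $p^j>p^k$, then
$gP=\{g^m: m\equiv1\bmod p^{j-1}\}$ lies in the orbit of $g$. On $G_k$, the
group $A$ acts through its image $B\le U_k$. If $k=1$ we are done. Otherwise
$u=1+p^{k-1}\notin B$, by minimality. For odd $p$, the group $U_k$ is cyclic of
order $p^{k-1}(p-1)$ and $u$ has order $p$, so $|B|$ divides $p-1$. For $p=2$
and $k=2$, we get $B=\{1\}$. For $p=2$ and $k\ge3$, every element of order $4$
in $U_k=\langle-1\rangle\times\langle5\rangle$ has square $u$. Hence
$B\le\{\pm1,\pm u\}$, and $B$ is $\{1\}$, $\{1,-1\}$ or $\{1,-u\}$.
\end{proof}

\section{Extensions of Schur Rings}

Let $S$ be a Schur ring. An \emph{$S$-set} is a union of $S$-classes, and an
\emph{$S$-subgroup} is a subgroup which is an $S$-set. The coefficients of any
$\alpha\in S$ are constant on classes, so the level sets of $\alpha$ are
$S$-sets. The \emph{trivial ring} over $G_k$, for $k\ge1$, has the two classes
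$\{1\}$ and $G_k\setminus\{1\}$.

\begin{Lem}\label{lem:stab}
The stabilizer $\{g: gX=X\}$ of an $S$-set $X$ is an $S$-subgroup.
\end{Lem}

\begin{proof}
It is the set of elements with coefficient $|X|$ in
$\overline X\cdot\overline{X^{-1}}\in S$.
\end{proof}

\begin{Def}
Let $R$ be a Schur ring over $G_k$. A Schur ring $S$ over $G_{k+m}$, $m\ge0$,
\emph{extends} $R$ if every $R$-class is an $S$-class. For an $R$-subgroup $K$,
we call $S$ a \emph{$K$-extension} of $R$ if in addition every $S$-class
outside $G_k$ is a union of cosets of $K$. Let $E(R)\in\Z[[z]]$ be the series
in which the coefficient of $z^m$ is the number of extensions of $R$ to
$G_{k+m}$.
\end{Def}

Every Schur ring extends the ring $\Q$ over $G_0$, so the series we want is
\[\F=\sum_{n\ge0}\Omega(n)z^n=E(\Q).\]

\begin{Lem}\label{lem:wedge}
Let $R$ be a Schur ring over $G_k$, let $K=G_j$ be an $R$-subgroup, and let
$\pi$ be the algebra map induced by $g\mapsto g^{p^j}$. Then $\pi(R)$ is a
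Schur ring over $G_{k-j}$, and $S\mapsto\pi(S)$ is a bijection from the
$K$-extensions of $R$ to $G_{k+m}$ onto the extensions of $\pi(R)$ to
$G_{k-j+m}$. In particular, the $K$-extensions of $R$ are counted by
$E(\pi(R))$.
\end{Lem}

\begin{proof}
Let $S$ be any extension of $R$, and let $C,D$ be $S$-classes. The coefficient
of $g$ in $\overline C\,\overline K\in S$ is $|C\cap gK|$. Hence $CK$ is an
$S$-set, and $\pi(\overline C)$ is a positive multiple of $\overline{\pi(C)}$.
If $\pi(C)$ meets $\pi(D)$, then $D\subseteq CK$ and $C\subseteq DK$, so
$\pi(C)=\pi(D)$. Thus the algebra $\pi(S)$ is a Schur ring with classes
$\pi(C)$. This applies to $R$ itself, and $\pi(S)$ extends $\pi(R)$.

Now let $T$ extend $\pi(R)$. The classes of a $K$-extension with image $T$ must
be the $R$-classes and the preimages of the $T$-classes outside $G_{k-j}$. This
partition is closed under inversion, so we need only check that its span is an
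algebra. The preimages of the $T$-classes inside $G_{k-j}$ are $R$-sets $CK$.
So the span is $R+I$, where $I$ consists of the elements which are constant on
cosets of $K$ and have image in $T$. Since $\pi(R+I)=T$, we have
$(R+I)I\subseteq I$, and $R+I$ is an algebra.
\end{proof}

\section{Schur Rings and Their Cyclotomic Images}

Let $S$ be a Schur ring over $G=G_n$, with $n\ge1$. Its image $\omega(S)$ is a
subalgebra of the number field $\K$, and hence a subfield.

\begin{Prop}\label{prop:with}
If $P$ is an $S$-subgroup, then $S$ is a $P$-extension of a standard ring.
\end{Prop}

\begin{proof}
By \eqref{eq:galois} and the Galois correspondence, $\omega(S)=\omega(S')$ for
some orbit ring $S'=\Q[G]^A$. The element $e=1-\overline P/p$ lies in both
rings and annihilates $\ker\omega$, so $eS=eS'\subseteq S\cap S'$.

We claim that $S$ and $S'$ have the same nonperiodic classes. Let $X$ be a
nonperiodic class of one of them. The coefficient of $g$ in $e\overline X$ is
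positive exactly when $g\in X$ and $gP\not\subseteq X$. These $g$ form a
nonempty subset of $X$ which is a union of classes in both rings, and so they
make up all of $X$. Thus $X$ contains no coset of $P$, and it is a union of
classes of the other ring, all nonperiodic. By symmetry, each of these is a
union of classes of the first ring. So there is only one of them, which proves
the claim.

Let $R$ be the standard ring over $G_k$ given by Lemma \ref{lem:orbits}(b). By
the claim, the nonperiodic $S$-classes are exactly the nonperiodic $R$-classes.
This finishes the proof unless $R=R_k^\pm$ with $k\ge3$, when we must still
show that $L=G_2\setminus P$ is an $S$-class. In that case the elements of
order $8$ form an $S$-set with stabilizer $G_2$, so $L$ is an $S$-set by Lemma
\ref{lem:stab}. It is a single coset of $P$ and contains no nonperiodic
$S$-class, so it is a class.
\end{proof}

\begin{Prop}\label{prop:without}
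Suppose that the least nontrivial $S$-subgroup $H$ is not $P$. Then $S$ is an
$H$-extension of the trivial ring over $H$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:stab}, every periodic $S$-set is a union of cosets of $H$.
Let $\psi:\Q[G]\to\K$ be the algebra map with $\psi(g)=\omega(g)^p$ for
$g\in G$. As $|H|>p$, we have $\psi(\overline H)=0$. If $\alpha\in S$ and
$\omega(\alpha)=0$, then the level sets of $\alpha$ are periodic $S$-sets by
\eqref{eq:kernel}. So $\alpha\in\overline H\,\Q[G]$ and $\psi(\alpha)=0$.
Therefore $\omega(\alpha)\mapsto\psi(\alpha)$ is a well-defined embedding of
the field $\omega(S)$ in $\K$. Extend it to an automorphism $\sigma$ of $\K$,
which necessarily preserves $\Z[\zeta]$.

Let $C$ be a class and put $v=\omega(\overline C)$. Taking $p$th powers is
additive modulo $p\Z[\zeta]$, so $\sigma(v)=\psi(\overline C)\equiv v^p$.
Iterating,
\[\sigma^n(v)\equiv v^{p^n}\equiv\sum_{g\in C}\omega(g)^{p^n}=|C|
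\pmod{p\Z[\zeta]}.\]
Applying $\sigma^{-n}$, we get $v=|C|+p\,\omega(\beta)$ for some
$\beta\in\Z[G]$. By \eqref{eq:kernel}, the element
$\overline C-|C|\cdot1-p\beta$ is periodic. So two nonidentity elements in the
same coset of $P$ have congruent coefficients in $\overline C$ modulo $p$. As
these coefficients are $0$ or $1$, they are equal.

This holds for every class $C$. Hence $P\setminus\{1\}$ lies in a single class
$D$, and both $D\cup\{1\}$ and all the remaining classes are periodic. They are
therefore unions of cosets of $H$, and in particular $H\subseteq D\cup\{1\}$.
Equality holds because $H$ is an $S$-set which meets $D$.
\end{proof}

\begin{Cor}\label{cor:total}
For every prime $p$,
\[\F=1+z\sum_{d\mid p-1}E(R_1^d)+\frac{z^2}{1-z}\,\F.\]
\end{Cor}

\begin{proof}
Sort the Schur rings over $G_n$, $n\ge1$, by their least nontrivial
$S$-subgroup $G_k$. By Proposition \ref{prop:with} and \eqref{eq:down}, those
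with $k=1$ are the extensions of the rings $R_1^d$. By Proposition
\ref{prop:without}, those with a given $k\ge2$ are the $G_k$-extensions of the
trivial ring over $G_k$. These contribute $z^kE(\Q)=z^k\F$, by Lemma
\ref{lem:wedge}.
\end{proof}

\section{The Count for Odd Primes}

The first two results of this section hold for $p=2$ as well.

\begin{Prop}\label{prop:rec}
Let $R$ be a standard ring over $G_k$. Unless $p=2$ and $k=1$,
\begin{equation}\label{eq:rec}
E(R)=E(R\dn)+z\sum_{T}E(T),
\end{equation}
where $T$ runs through the standard rings over $G_{k+1}$ with $T\dn=R$. If
$p=2$ and $k=1$, the same holds after subtracting $zE(R)$ from the right side.
\end{Prop}

\begin{proof}
By Proposition \ref{prop:with}, an extension $S$ of $R$ is a $P$-extension of a
standard ring over some $G_j$. If $j\le k$, then $S$ is a $P$-extension of $R$,
and these are counted by $E(R\dn)$ by Lemma \ref{lem:wedge}. If $j>k$, then $S$
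extends exactly one of the rings $T$, by \eqref{eq:down}. Conversely, every
extension of a ring $T$ extends $R$.

It remains to see which rings are counted twice. By Lemma \ref{lem:orbits}(a),
$T$ has a nonperiodic class outside $G_k$ unless $T=R_2^+$. So an overlap
occurs only for $p=2$ and $k=1$, where it consists of the $P$-extensions of
$R_2^+$. By Lemma \ref{lem:wedge}, these contribute $zE((R_2^+)\dn)=zE(R)$.
\end{proof}

\begin{Lem}\label{lem:solve}
Let $a\in\Z$, and let $Y,y_0,y_1,\ldots\in\Z[[z]]$ satisfy $Y=1+azY+zY^2$ and
\[y_k=y_{k-1}+azy_k+zy_{k+1}\qquad(k\ge1).\]
Then $y_1=Yy_0$.
\end{Lem}

\begin{proof}
Put $\delta_k=y_k-Yy_{k-1}$. Since $(1-az)Y=1+zY^2$,
\[\delta_k=y_k-Y\bigl((1-az)y_k-zy_{k+1}\bigr)=zY\delta_{k+1}.\]
So $\delta_1$ is divisible by every power of $z$, and is zero.
\end{proof}

Let $c_k=\frac1{k+1}\binom{2k}{k}$ be the $k$th Catalan number. The series
$\Cat=\sum_{k\ge0}c_kz^k$ satisfies $\Cat=1+z\Cat^2$.

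\begin{Thm}[Misseldine \cite{Counting}]\label{thm:odd}
Let $p$ be odd, and let $x$ be the number of divisors of $p-1$. Then
$\Omega(0)=1$ and, for $n\ge1$,
\[\Omega(n)=x\,\Omega(n-1)+\sum_{k=2}^n(c_{k-1}x+1)\,\Omega(n-k).\]
\end{Thm}

\begin{proof}
Fix $d\mid p-1$, and put $y_0=\F$ and $y_k=E(R_k^d)$ for $k\ge1$. Then
\eqref{eq:rec} reads $y_k=y_{k-1}+zy_{k+1}$. Lemma \ref{lem:solve} with $a=0$
gives $E(R_1^d)=\Cat\F$, so by Corollary \ref{cor:total},
\[\F=1+\Bigl(xz\Cat+\frac{z^2}{1-z}\Bigr)\F.\]
Now compare coefficients of $z^n$.
\end{proof}

\section{The Count for the Prime $2$}

Let $s_k=\sum_{j=0}^k\frac1{j+1}\binom{2j}{j}\binom{k+j}{2j}$ be the $k$th
Schr\"oder number. (In the arXiv version of \cite{Counting}, the factor
$\binom{2j}{j}$ is misprinted as $\binom{2j}{2}$.) The series
$\Sch=\sum_{k\ge0}s_kz^k$ equals $(1-z)^{-1}\Cat\bigl(z/(1-z)^2\bigr)$, and so
it satisfies $\Sch=1+z\Sch+z\Sch^2$.

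\begin{Thm}[Misseldine \cite{Counting}]\label{thm:even}
Let $p=2$, and set $\Omega(-1)=0$. Then $\Omega(0)=\Omega(1)=1$ and, for
$n\ge2$,
\begin{multline*}
\Omega(n)=\sum_{k=1}^3 2^k\,\Omega(n-k)-(c_{n-1}+s_{n-1})\\
+\sum_{k=4}^n\Bigl(c_{k-1}+s_{k-1}-\sum_{j=1}^{k-3}(c_j+s_j)\Bigr)\Omega(n-k).
\end{multline*}
\end{Thm}

\begin{proof}
Put $f_k=E(R_k^1)$ and $h_k=E(R_k^+)$, so that $f_1=h_1$. Let $k\ge2$. No
standard ring $T$ has $T\dn=R_{k+1}^-$, so \eqref{eq:rec} gives
$E(R_{k+1}^-)=h_k$. For $R_k^1$ and $R_k^+$ it then gives
\[f_k=f_{k-1}+zf_{k+1},\qquad h_k=h_{k-1}+zh_k+zh_{k+1}.\]
Apply Lemma \ref{lem:solve} to $f_1,f_2,\ldots$ with $a=0$ and to
$h_1,h_2,\ldots$ with $a=1$. We obtain $f_2=\Cat f_1$ and $h_2=\Sch f_1$. The
exceptional case of Proposition \ref{prop:rec} now reads
\[f_1=\F+z(f_2+h_2-f_1)=\F+Wf_1,\]
where
\[W=z(\Cat+\Sch-1)=z+\sum_{k\ge2}(c_{k-1}+s_{k-1})z^k.\]
Hence $f_1=\F/(1-W)$, and Corollary \ref{cor:total} becomes
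\[\F=1+\Bigl(\frac{z}{1-W}+\frac{z^2}{1-z}\Bigr)\F.\]

Multiplying by $1-W$, we get $\F=1-W+V\F$, where
\begin{align*}
V&=z+W+z^2-\frac{z^2(W-z)}{1-z}\\
&=2z+4z^2+8z^3+\sum_{k\ge4}\Bigl(c_{k-1}+s_{k-1}
  -\sum_{j=1}^{k-3}(c_j+s_j)\Bigr)z^k.
\end{align*}
Comparing coefficients of $z^n$ completes the proof.
\end{proof}

The recursion gives $\Omega(n)=3,\,10,\,37,\,151$ for $n=2,3,4,5$. The series
$z/(1-W)+z^2/(1-z)$ in the proof is the generating function of the
indecomposable rings counted by Kov\'acs \cite{Kovacs}.

\end{document}
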